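\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\br}{br}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{\textbf{Predator-prey dynamics beyond trees: survival of a slower prey}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the chase-escape process, preys spread to vacant vertices at rate $\lambda$ and predators spread to preys at rate $1$. On trees with enough branching, the preys can survive with $\lambda<1$, and the same is conjectured on $\Z^d$ for $d\geq2$. We prove that a slower prey survives on every transitive graph of at least stretched exponential growth, including all Cayley graphs of groups of exponential growth and of Grigorchuk's group. We also prove it on every nonamenable graph of bounded degree, and on sufficiently spread-out lattices in every dimension $d\geq 2$. The main tool is a family of local submartingales, built from first-passage percolation, which exists on any graph of bounded degree and requires no monotonicity.
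\end{abstract}

\section{Introduction}

The chase-escape process describes two species living on the vertices of a graph. A prey colonizes each vacant neighbor at rate $\lambda$. A predator takes over each neighboring prey at rate $1$, cannot enter vacant vertices, and never dies. The basic question is whether the preys can survive forever when $\lambda<1$.

On trees the answer is known. Kordzakhia \cite{Kord05} found the critical rate $2d-1-2\sqrt{d(d-1)}$ of the $d$-ary tree, and Bordenave \cite{Bor08,Bor14} treated more general trees. Kortchemski \cite{Kor16} coupled the process with a killed branching random walk, deduced precise tail estimates, and expressed the hope of treating other graphs, such as $\Z^2$. Complete graphs \cite{Kor15} and the configuration model \cite{BHJR22} have also been studied. Kordzakhia and Martin conjectured that a slower prey can survive on $\Z^2$, and simulations put the critical rate near $1/2$; see \cite{TKL18}. Durrett, Junge \& Tang \cite{DJT20} showed that the critical rate is $1$ on $\Z$ and on the ladder. They also proved survival of a slower prey on high-dimensional oriented lattices, for a variant with two-valued passage times.

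The obstacle on graphs with cycles is that no monotonicity is available. An additional prey may open a shortcut for the predators, or may be eaten and then block the way. Survival on a subgraph therefore says nothing, a priori, about survival on the graph. In this work we develop a method which is insensitive to such interference.

\paragraph{The chase-escape process.}
We use the epidemic vocabulary of \cite{Bor14,Kor16}: vacant vertices, preys and predators are called susceptible, infected and recovered. Let $G=(V,E)$ be an infinite connected graph with root $o$ and degrees at most $\Delta<\infty$. We write $d(\cdot,\cdot)$ for its distance, $D(x,r)$ for its closed balls and $N_r(A)$ for the set of vertices within distance $r$ of $A$.

A \emph{state} is a pair $(A,B)$ of finite sets $B\subset A\subset V$, where $B$ is the set of recovered vertices and $A\setminus B$ that of infected vertices. The generator is
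\begin{align*}
\cL f(A,B)={}&\lambda\sum_{\substack{x\in A\setminus B,\ y\notin A\\ x\sim y}}\big(f(A\cup\{y\},B)-f(A,B)\big)\\
&+\sum_{\substack{x\in B,\ y\in A\setminus B\\ x\sim y}}\big(f(A,B\cup\{y\})-f(A,B)\big).
\end{align*}
As usual, the process starts with $o$ infected and an additional recovered vertex attached to $o$. Let $\Lambda$ be the set of vertices that are ever infected. If $\Lambda$ is infinite, there are infected vertices at all times and the process \emph{survives}. Otherwise it is absorbed in the state $(\Lambda,\Lambda)$. Following \cite{DJT20}, set
$$\lambda_c(G)=\sup\{\lambda>0;\ \P(\#\Lambda=\infty)=0\}.$$
Thus $\lambda_c(G)<1$ means that survival has positive probability for \emph{every} $\lambda$ above some number smaller than $1$.

\paragraph{Transitive graphs.}
If $G$ is vertex-transitive, let $\beta(n)=\#D(o,n)$. Our main result is the following.

\begin{thm}\label{thm:trans}
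Let $G$ be vertex-transitive. Assume that for some $\alpha>0$ we have $\beta(n)\geq \exp(n^\alpha)$ for infinitely many $n$. Then $\lambda_c(G)<1$.
\end{thm}

This applies to every Cayley graph of a group of exponential growth, amenable or not, and of Grigorchuk's group of intermediate growth. By \cite{Wil11}, it applies to every finitely generated residually solvable group which is not virtually nilpotent. Grigorchuk's gap conjecture \cite{Gri14} predicts that the hypothesis holds for all groups whose growth is not polynomial.

On a tree, a slower prey survives because exponentially many rays compensate for the exponential cost of outrunning the predators along one of them. This explanation is not available under subexponential growth, and that case is the main part of the proof. For such graphs, even the existence of a phase transition for Bernoulli percolation was open in general until \cite{DGRSY20}.

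\paragraph{Graphs without symmetry.}
A \emph{unit flow} on a rooted tree is a nonnegative function $\theta$ on its vertices, equal to $1$ at the root, whose value at each vertex is the sum of its values at the children. Let $\br(G)$ be the supremum of the $b\geq1$ such that some rooted subtree of $G$ carries a unit flow with $\sup_u\theta(u)b^{|u|}<\infty$, where $|u|$ is the generation of $u$ in the subtree. If $G$ is a tree, this is Lyons' branching number \cite[Chapter 3]{LP16}. Throughout the paper, we set
$$\kappa=60\Delta^2,\qquad p_r=10^{-5}\Delta^{-3}r^{-2}\quad(r\geq1).$$

\begin{thm}\label{thm:br}
If $\br(G)>1$, then $\lambda_c(G)<1$. More precisely, $\lambda_c(G)\leq1-p_r$ for every integer $r\geq 1$ such that $p_r\br(G)^{r/2}>2$.
\end{thm}

So one branching subtree guarantees survival, whatever the rest of the graph looks like. In particular, $\lambda_c(G)<1$ for every nonamenable graph of bounded degree. Indeed, such a graph contains a nonamenable tree \cite{BS97}, and such a tree has branching number larger than $1$.

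\paragraph{Euclidean lattices.}
Let $\Z^d_R$ be the graph on $\Z^d$ in which $x\sim y$ when $0<\|x-y\|_\infty\leq R$.

\begin{thm}\label{thm:spread}
For every $d\geq2$, we have $\lambda_c(\Z^d_R)\to0$ as $R\to\infty$.
\end{thm}

Hence a slower prey survives on some Cayley graphs of $\Z^2$. We do not settle the conjecture of Kordzakhia and Martin for the nearest-neighbor lattice; see the end of Section \ref{sec:spread}.

\paragraph{A substitute for the branching random walk.}
In the coupling of \cite{Kor16}, the lead of the infection over the recovery performs a random walk along each ray, which is centered when $\lambda=1$. On a general graph, we measure the lead towards a target $v$ by comparing the first-passage times from $A$ and from $B$ to $v$ in an auxiliary environment. It turns out that cycles can only add a favorable term to its drift. This gives the following statement, on which Theorems \ref{thm:trans} and \ref{thm:br} rest.

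\begin{prop}\label{prop:U}
Let $v\in V$, let $r\geq1$ be an integer and let $\lambda\geq1-p_r$. There is a function $U=U_{v,r}$ of the state, with values in $[-1,1]$ and depending only on the vertices of $D(v,\kappa r)$, such that:
\begin{enumerate}
\item[(i)] $\cL U\geq0$ in every state;
\item[(ii)] $U(A,B)=1$ if $v\in A$, and $U(A,B)\geq0$ if $B\cap D(v,\kappa r)=\emptyset$;
\item[(iii)] $U(A,A)\leq0$ if $v\notin A$, and $U(A,A)\leq-p_r$ if $v\in N_r(A)\setminus A$.
\end{enumerate}
\end{prop}

Informally, an infection that comes within distance $r$ of $v$ reaches $v$ with probability at least of order $r^{-2}$, whatever happens elsewhere. The point is that this loss is polynomial in $r$, so that volume growth can pay for it.

We shall always give the infection a head start. Let $\xi_n=(D(o,n),\{o\})$. The process visits $\xi_n$ with positive probability, and the additional vertex plays no role afterwards. It thus suffices to prove survival from $\xi_n$ for one value of $n$. By (ii),
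\begin{equation}\label{eq:start}
U_{v,r}(\xi_n)\geq0\qquad\text{for every }v\in V\text{ and }n\geq\kappa r.
\end{equation}

\paragraph{Structure of the paper.}
Section \ref{sec:U} contains the proofs of Proposition \ref{prop:U} and Theorem \ref{thm:br}, and the exponential case of Theorem \ref{thm:trans}. The subexponential case is treated in Section \ref{sec:sub}, and Theorem \ref{thm:spread} in Section \ref{sec:spread}. A counting estimate for cutsets is postponed to Section \ref{sec:count}.

\section{Local submartingales}\label{sec:U}

\subsection{First-passage estimates}

Fix $v$ and $r$, and set $K=\kappa r$ and $D=D(v,K)$. Give the edges with both ends in $D$ independent exponential weights $\omega_e$ of parameter $1$. These weights only serve to define functions of the state, and in this subsection and the next one $\P$ and $\E$ refer to them.

For $A\subset V$, let $T_A$ be the smallest weight of a path in $D$ from $A$ to $v$, with $T_A=\infty$ if $A\cap D=\emptyset$. When $T_A<\infty$, let $\Gamma_A$ be the almost surely unique optimal path and $|\Gamma_A|$ its number of edges. Only its first vertex belongs to $A$. Set
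$$\psi(t)=r\Big(1-\frac t{2r}\Big)_+^2,\qquad a(t)=-\psi'(t)=\Big(1-\frac t{2r}\Big)_+,\qquad \Psi(A)=\E[\psi(T_A)].$$

\begin{lem}\label{lem:edge}
If $v\notin A$, $x\in A\cap D$, $y\in D\setminus A$ and $x\sim y$, then
$$\Psi(A\cup\{y\})-\Psi(A)=\E\big[a(T_A);\ \text{the first edge of }\Gamma_A\text{ is }xy\big].$$
\end{lem}

\begin{proof}
Let $T'$ and $T''$ be the passage times to $v$ from $A$ and from $y$ when the edge $xy$ is removed. Then $T_A=\min(T',\omega_{xy}+T'')$ and $T_{A\cup\{y\}}=\min(T',T'')$. Moreover, $\Gamma_A$ starts with $xy$ exactly when $\omega_{xy}+T''<T'$. Conditionally on the other weights, both sides vanish if $T''\geq T'$, and otherwise both equal $\int_0^{T'-T''}a(T''+s)e^{-s}\,ds$.
\end{proof}

Given a state $(A,B)$ with $v\notin A$, let $\cI=\{T_A<T_B\}$. Up to a null set, this is the event that $\Gamma_A$ starts at an infected vertex. Set $\varepsilon=1/(720\Delta^3r^2)$.

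\begin{lem}\label{lem:margin}
We have $\E[a(T_A)-a(T_B);\cI]\geq\varepsilon\,\E[a(T_A);\cI,\ |\Gamma_A|\leq K]$.
\end{lem}

\begin{proof}
Fix a possible value $\gamma$ of $\Gamma_A$ which starts in $A\setminus B$ and has at most $K$ edges. Consider the edges in $D$ that touch $\gamma$ without belonging to it. There are at most $2\Delta K$ of them. With probability at least $1/e$, all have weight larger than $s:=1/(2\Delta K)$. Conditionally on this event, subtracting $s$ from their weights gives a configuration $\omega'$ with the original law.

If $\Gamma_A(\omega')=\gamma$, then $\Gamma_A(\omega)=\gamma$ and $T_A(\omega)=T_A(\omega')$. Every path from $B$ to $v$ uses one of the modified edges, so that $T_B(\omega)\geq T_A(\omega)+s$. Since $a(t)-a(t+s)\geq a(t)s/(2r)$ for $t\geq0$, we get
$$\E[a(T_A)-a(T_B);\Gamma_A=\gamma]\geq\frac{s}{2er}\,\E[a(T_A);\Gamma_A=\gamma].$$
As $s/(2er)\geq\varepsilon$, summing over $\gamma$ gives the result.
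\end{proof}

To deal with long paths, let $H(y)$ be the expected number of self-avoiding paths in $D$ from $y$ to $v$ with at least $K$ edges and weight at most $2r$. In particular $H=0$ outside $D$. Write $H(A)=\sum_{y\in A}H(y)$ and $\eta=1/(5\Delta)$. For every $A$,
\begin{equation}\label{eq:H}
H(A)\leq\sum_{k\geq K}\frac{(2\Delta r)^k}{k!}\leq\sum_{k\geq K}\Big(\frac{2e\Delta r}{k}\Big)^k\leq\sum_{k\geq K}(\eta/2)^k\leq\eta^K.
\end{equation}

\subsection{Construction of the submartingale}

\begin{proof}[Proof of Proposition \ref{prop:U}]
Write $j=d(A,v)$. Set $W(A,B)=0$ if $j>K$. If $j\leq K$, set $W=\eta^j$ when some infected vertex is at distance $j$ from $v$, and $W=-\eta^j$ otherwise. Define
$$F(A,B)=\frac{1-\varepsilon}{\lambda}\Psi(A)-\Psi(B)+r\big(H(A)+H(B)+2W(A,B)\big).$$
Since $\lambda\geq1-p_r\geq1-\varepsilon/2$, we have $(1-\varepsilon)/\lambda\leq1-\varepsilon/2$, and so $|F|\leq5r$. Let $U=F/(5r)$ if $v\notin A$, and $U=1$ if $v\in A$.

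Assertion (ii) is clear. If $v\notin A$, then \eqref{eq:H} gives $H(A)+W(A,A)\leq0$, whence $F(A,A)\leq-\varepsilon\Psi(A)/2$. If in addition $d(A,v)\leq r$, then $\E[T_A]\leq r$, and $\Psi(A)\geq\psi(r)=r/4$ by Jensen's inequality. In that case $U(A,A)\leq-\varepsilon/40\leq-p_r$, which proves (iii).

For (i), note that $\cL U=0$ if $v\in A$ and that $\cL U\geq\cL F/(5r)$ otherwise. We therefore assume that $v\notin A$ and examine the terms of $F$.

First, $\cL W\geq0$. Indeed, $W$ can only decrease when $j\leq K$ and there is exactly one infected vertex at distance $j$ from $v$. This vertex recovers at rate at most $\Delta$, which decreases $W$ by $2\eta^j$. It infects a vertex at distance $j-1$ from $v$ at rate at least $\lambda\geq1/2$, which increases $W$ by $(5\Delta-1)\eta^j$.

Next, an infection never decreases $\Psi(A)$. Keeping only the edges inside $D$, we get from Lemma \ref{lem:edge} that
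\begin{equation}\label{eq:LA}
\cL[\Psi(A)]\geq\lambda\,\E[a(T_A);\cI].
\end{equation}

Now consider recoveries. If $y\in D$ has a neighbor outside $D$, then $d(y,v)=K$, so that
$$\Psi(B\cup\{y\})-\Psi(B)\leq r\,\P(T_{\{y\}}\leq2r)\leq rH(y).$$
Recoveries transmitted from outside $D$ thus do not increase $\Psi(B)-rH(B)$. For the edges inside $D$, we apply Lemma \ref{lem:edge} to $B$:
\begin{equation}\label{eq:LB}
\cL[\Psi(B)-rH(B)]\leq\E[a(T_B);\text{ the second vertex of }\Gamma_B\text{ is infected}]\leq\E[a(T_B);\cI].
\end{equation}

Finally, suppose that $\cI$ holds, $|\Gamma_A|>K$ and $a(T_A)>0$. Then $\Gamma_A$ starts with an edge from an infected vertex to a susceptible vertex $y$, and continues along a path counted by $H(y)$. Hence
\begin{equation}\label{eq:LH}
\cL[H(A)]\geq\lambda\,\E[a(T_A);\cI,\ |\Gamma_A|>K].
\end{equation}

Combining \eqref{eq:LA}, \eqref{eq:LB} and \eqref{eq:LH}, we obtain
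$$\cL F\geq\E[a(T_A)-a(T_B);\cI]-\varepsilon\,\E[a(T_A);\cI]+\lambda r\,\E[a(T_A);\cI,\ |\Gamma_A|>K].$$
This is nonnegative by Lemma \ref{lem:margin}, because $\lambda r\geq\varepsilon$.
\end{proof}

\subsection{Graphs containing a branching tree}

\begin{proof}[Proof of Theorem \ref{thm:br}]
Let $\lambda\geq1-p_r$. Choose $s>1$ and $b$ with $s^2<b<\br(G)$ and $p_rs^r\geq2$, and a subtree carrying a unit flow $\theta(u)\leq Cb^{-|u|}$. Set $w(u)=\theta(u)s^{|u|}$ on the subtree and $w=0$ elsewhere, and view $w$ as a measure. Then
$$w(V)=\infty,\qquad\sum_uw(u)^2\leq C\sum_{k\geq0}(s^2/b)^k<\infty.$$
The descendants of $u$ at generation $|u|+r$ have total mass $s^rw(u)$, and these sets are disjoint for distinct $u$. Hence $w(N_r(A))\geq s^rw(A)$ for every $A$.

Let $X=\sum_vw(v)U_{v,r}$. In each state only finitely many terms are nonzero, and $\cL X\geq0$. By Proposition \ref{prop:U},
$$X(A,A)\leq w(A)-p_r\,w(N_r(A)\setminus A)\leq(1+p_r-p_rs^r)\,w(A)\leq0,$$
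while $X(\xi_n)\geq w(D(o,n))$ for $n\geq\kappa r$ by \eqref{eq:start}. Each vertex $x$ changes state at most twice, and each time $X$ moves by at most $2w(D(x,\kappa r))$. The sum of the squares of all jumps of $X$ is thus at most
$$\sigma^2:=8\sum_xw(D(x,\kappa r))^2\leq8\Delta^{2\kappa r+2}\sum_uw(u)^2<\infty.$$
Along the jump chain started from $\xi_n$, $X$ is therefore a submartingale whose martingale part has variance at most $\sigma^2$. On extinction, this martingale part falls to $-X(\xi_n)$ or below. By Doob's inequality, extinction has probability at most $\sigma^2/w(D(o,n))^2$, which tends to $0$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trans} for exponential growth]
It suffices to check that $\br(G)>1$. This is due to Lyons \cite{Lyo95} for Cayley graphs, and we include an argument. Let $1<b<\lim\beta(n)^{1/n}$ and let $S_n$ be the sphere of radius $n$ around $o$, so that $\#S_n/b^n\to\infty$ along a subsequence. In a breadth-first spanning tree, let $\theta_n(u)$ be the proportion of $S_n$ that descends from $u$, and let $x_n$ maximize $\theta_n(u)b^{|u|}$. Then
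$$1\leq\theta_n(x_n)b^{|x_n|}\leq\Delta^{n-|x_n|}\,b^n/\#S_n,$$
so $n-|x_n|\to\infty$ along the subsequence. On the descendants of $x_n$, the function $\theta_n/\theta_n(x_n)$ is a unit flow up to depth $n-|x_n|$, and is at most $b^{-k}$ at depth $k$. Map $x_n$ to $o$ by an automorphism and take a subsequential limit. This gives $\br(G)\geq b$.
\end{proof}

\section{Transitive graphs of intermediate growth}\label{sec:sub}

Weights like those of the previous section exist only under exponential growth. We now use the functions $U_{v,r}$ in a block argument.

\subsection{Unlikely properties}

We first need a replacement for independence between blocks. This subsection applies to any graph. Start the process from $\xi_n$, and let $Q\subset V$ be finite. We say that a property of finite subsets of $V$ is \emph{$\delta$-unlikely in $Q$} if there is a function $\Phi\geq0$ of the state, depending only on the vertices of $Q$, such that
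$$\cL\Phi\leq0,\qquad\Phi(\xi_n)\leq\delta,\qquad\Phi(A,A)\geq1\ \text{ whenever $A$ has the property}.$$
By adding the functions, a disjunction of properties that are $\delta_i$-unlikely in $Q$ is $(\sum_i\delta_i)$-unlikely in $Q$.

A transition changes only one vertex. Hence, if $f$ and $g$ depend on disjoint sets of vertices,
\begin{equation}\label{eq:prod}
\cL(fg)=f\cL g+g\cL f.
\end{equation}

\begin{lem}\label{lem:prod}
Consider $m$ properties that are $\delta$-unlikely in pairwise disjoint sets. The probability that $\Lambda$ is finite and has all of them is at most $\delta^m$.
\end{lem}

\begin{proof}
By \eqref{eq:prod}, the product of the $m$ functions is a nonnegative supermartingale. It starts at most at $\delta^m$, and reaches $[1,\infty)$ on the event in question.
\end{proof}

\subsection{Choice of the scales}

For the rest of this section, $G$ satisfies the assumptions of Theorem \ref{thm:trans} and has subexponential growth. Set $g=\ln\beta$, so that $g(t)/t\to0$. After decreasing $\alpha$, we may assume that $\alpha<1$ and $\limsup g(t)/t^\alpha=\infty$. The letter $C$ denotes constants which depend only on $G$ and $\alpha$. We use the following known facts.
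\begin{enumerate}
\item[(a)] $G$ is transient and has one end, since its growth is neither polynomial nor exponential (see \cite{Woe00,LP16}).
\item[(b)] $G$ is amenable, hence unimodular \cite{SW90}. That is, $\sum_yf(x,y)=\sum_yf(y,x)$ for every $f\geq0$ which is invariant under the diagonal action of the automorphism group.
\item[(c)] $\beta(3t)/\beta(t)\to\infty$. Indeed, by the structure theorem of Tessera \& Tointon \cite{TT21}, for every $M$ there is $t_0$ such that a transitive graph with $\beta(3t)\leq M\beta(t)$ for one $t\geq t_0$ has polynomial growth.
\end{enumerate}
Let $\tau=\alpha/5$. With a large integer $\rho$ we associate two other scales,
$$r=\lceil\rho^{1-\tau}\rceil,\qquad L=\lceil\rho^{1+\tau}\rceil.$$

\begin{lem}\label{lem:scale}
There are arbitrarily large $\rho$ such that
\begin{equation}\label{eq:scale}
\frac{\beta(2\rho+r)\,\beta(2\kappa r)}{\beta(\rho)^2}\leq\exp(-\rho^{4\tau}).
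\end{equation}
\end{lem}

\begin{proof}
Suppose not, and let $h(t)=g(t)/t^\alpha$. Choose a large $\rho_0$ with $h(\rho_0)\geq1$ and $h(\rho_0)\geq h(t)$ for all integers $1\leq t\leq\rho_0$. Define $r_j=\lceil\rho_j^{1-\tau}\rceil$ and $\rho_{j+1}=2\rho_j+r_j\leq3\rho_j$.

Assume inductively that $h(\rho_0)\leq\dots\leq h(\rho_j)$. Since $g$ is increasing, $g(t)\leq3h(\rho_j)t^\alpha$ for all integers $t\leq\rho_j$. In particular, $g(2\kappa r_j)\leq C\rho_j^{-\alpha\tau}g(\rho_j)$. Also $\rho_j^{4\tau}\leq\rho_j^{-\tau}g(\rho_j)$. The failure of \eqref{eq:scale} at $\rho_j$ then gives
$$g(\rho_{j+1})\geq2g(\rho_j)-g(2\kappa r_j)-\rho_j^{4\tau}\geq2\big(1-C\rho_j^{-\alpha\tau}\big)g(\rho_j).$$
As $\rho_{j+1}\leq2(1+\rho_j^{-\tau})\rho_j$, we get, with a larger $C$ that does not depend on $j$ or $\rho_0$,
$$\frac{g(\rho_{j+1})}{\rho_{j+1}}\geq\big(1-C\rho_j^{-\alpha\tau}\big)\frac{g(\rho_j)}{\rho_j}.$$
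For $\rho_0$ large, this implies $h(\rho_{j+1})\geq h(\rho_j)$, because $\alpha<1$ and $\rho_{j+1}\geq2\rho_j$. So the induction continues. Since $\sum_j\rho_j^{-\alpha\tau}<\infty$, we obtain $\inf_jg(\rho_j)/\rho_j>0$, which contradicts subexponential growth.
\end{proof}

\subsection{Propagation of seeds}

Fix a large $\rho$ satisfying \eqref{eq:scale}; how large depends only on $G$ and $\alpha$. Let $\lambda\geq1-p_{2\rho}$ and $n\geq2\kappa\rho$, so that Proposition \ref{prop:U} and \eqref{eq:start} apply with the radii $r$ and $2\rho$. Set $q=p_{2\rho}/3$. Given a finite set $A$, call $y$ a \emph{seed} if
$$\#(A\cap D(y,\rho))\geq q\beta(\rho).$$

We show that a seed sends the infection into every nearby ball of radius $\rho$, and then that one of these balls is in turn a seed. The first step uses many chains of trials at the small scale $r$. To keep the chains apart, we use the classical bound on the congestion of random geodesics in a transitive graph (compare \cite{BSz92}).

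\begin{lem}\label{lem:send}
Let $d(y,z)\leq3L$. The property ``$y$ is a seed and $A\cap D(z,\rho)=\emptyset$'' is $e^{-L^2}$-unlikely in $D(y,4L)$.
\end{lem}

\begin{proof}
Choose points $y=y_0,y_1,\dots,y_J=z$ on a geodesic, with $J=\lceil3L/r\rceil$ and $d(y_{j-1},y_j)\leq r$. Pick $u_j$ uniformly in $D(y_j,\rho)$, independently, and join $u_{j-1}$ to $u_j$ by a uniformly chosen geodesic. Cut each of these geodesics into $\lceil3\rho/r\rceil$ pieces of length at most $r$, some possibly of length $0$. The endpoints of the pieces form a random chain $v_0=u_0,v_1,\dots,v_k=u_J$, where $k\leq C\rho^{3\tau}$ is deterministic and $d(v_{t-1},v_t)\leq r$.

Let $\gamma_{uu'}$ denote a uniform geodesic from $u$ to $u'$. Applying (b) to $f(u,x)=\sum_{u'\in D(u,2\rho+r)}\P(x\in\gamma_{uu'})$, we get for all $t$ and $x$
$$\P(v_t=x)\leq\frac1{\beta(\rho)^2}\sum_uf(u,x)\leq(3\rho+1)\frac{\beta(2\rho+r)}{\beta(\rho)^2}.$$
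Take $N=\lfloor\exp(\rho^{4\tau}/3)\rfloor$ independent copies $(v^i_t)_t$ of the chain. Call the family \emph{separated} if, for each $t$, the $N$ balls $D(v_t^i,\kappa r)$ are disjoint. By \eqref{eq:scale}, this fails with probability at most $N^2(k+1)(3\rho+1)\exp(-\rho^{4\tau})\leq1/4$.

For a separated family and $1\leq t\leq k$, set
$$\Phi_t=\prod_{i=1}^N\Big(1-\frac12U_{v_t^i,r}\Big).$$
This function depends only on $D(y,4L)$. It satisfies $\cL\Phi_t\leq0$ by \eqref{eq:prod}, and $\Phi_t(\xi_n)\leq1$ by \eqref{eq:start}. Let $m_t=\#\{i;\ v_t^i\in A\}$. In the state $(A,A)$, exactly $m_t$ factors equal $1/2$. The others are at least $1$, and at least $m_{t-1}-m_t$ of them are at least $1+p_r/2$. Therefore
\begin{equation}\label{eq:Phit}
\ln\Phi_t(A,A)\geq\frac{p_r}4\,m_{t-1}-m_t.
\end{equation}
Put $b_t=(qN/2)(p_r/8)^t$. For $t\leq k$ and $\rho$ large,
$$b_t\geq\exp\big(\rho^{4\tau}/3-C\rho^{3\tau}\ln\rho\big)\geq L^3.$$

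Now let $A$ have the stated property. Then $m_k=0$. Also $m_0$ is binomial with mean at least $qN$, so $m_0\geq b_0$ with probability at least $3/4$. If $m_0\geq b_0$ and the family is separated, consider the first $t$ with $m_t<b_t$. By \eqref{eq:Phit}, $\ln\Phi_t(A,A)\geq2b_t-b_t\geq L^3$. Hence the function
$$\Phi=2e^{-L^3}\,\E\Big[\one_{\{\text{separated}\}}\sum_{t=1}^k\Phi_t\Big],$$
where the expectation is over the family of chains, satisfies $\Phi(A,A)\geq1$. It also satisfies $\cL\Phi\leq0$ and $\Phi(\xi_n)\leq2ke^{-L^3}\leq e^{-L^2}$.
\end{proof}

\begin{lem}\label{lem:grow}
For every $x$, the property ``for all $z\in D(x,L)$, the set $A$ meets $D(z,\rho)$ but $z$ is not a seed'' is $e^{-L^2}$-unlikely in $D(x,2L)$.
\end{lem}

\begin{proof}
Let $\overline U_z$ be the average of $U_{v,2\rho}$ over $v\in D(z,\rho)$. It depends only on $D(z,3\kappa\rho)$. If $A$ meets $D(z,\rho)$ and $z$ is not a seed, Proposition \ref{prop:U} gives
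$$\overline U_z(A,A)\leq q-3q(1-q)\leq-q.$$
Take a maximal family $z_1,\dots,z_M$ in $D(x,L)$ with mutual distances larger than $6\kappa\rho$. Then $M\geq\beta(L)/\beta(6\kappa\rho)$. The radius can be tripled a number of times of order $\ln\rho$ between $6\kappa\rho$ and $L$, so (c) yields $M\geq L^5$ for large $\rho$. The function $(1+q)^{-M}\prod_{i}(1-\overline U_{z_i})$ has the required properties, by \eqref{eq:start}, \eqref{eq:prod} and the bound $q\geq L^{-2}/C$.
\end{proof}

\subsection{The contour argument}

We conclude by a Peierls argument. In a general transitive graph, cutsets need not be connected at any fixed range. Easo, Severo \& Tassion \cite{EST24} proved that their number is nevertheless exponential in their size. We need a coarse version of this result, since a single block may contain far more than $L^2$ vertices of a cutset.

Call $S\subset V$ a \emph{domain} if it is finite, connected, contains $o$, and has a connected complement. Let $\partial S$ be the set of vertices of $S$ with a neighbor outside $S$. An \emph{$\ell$-net} of $S$ is a set $\Sigma\subset\partial S$ such that $\partial S\subset N_\ell(\Sigma)$.

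\begin{prop}\label{prop:count}
Let $G$ be transitive and transient. There is a constant $C$ such that, for all integers $\ell,m\geq1$, at most $e^{C\ell m}$ sets of cardinality $m$ are $\ell$-nets of some domain.
\end{prop}

The proof is given in Section \ref{sec:count}.

\begin{proof}[Proof of Theorem \ref{thm:trans} for subexponential growth]
Given a finite set $A$, call $x$ \emph{good} if $D(x,L)$ contains a seed. Call $x$ a \emph{frontier vertex} if it is good and has a neighbor $x'$ which is not. In that case, either the property of Lemma \ref{lem:grow} holds at $x'$, or that of Lemma \ref{lem:send} holds for some $y\in D(x,L)$ and $z\in D(x',L)$. The property ``$x$ is a frontier vertex'' is therefore $\delta$-unlikely in $D(x,5L)$, with $\delta=e^{CL-L^2}$.

Start from $\xi_n$, suppose that $\Lambda$ is finite, and take $A=\Lambda$. The good vertices form a finite set containing $D(o,n-\rho)$. Take the component of $o$ in this set, and add to it the finite components of its complement. Since $G$ has one end, this gives a domain $S$. All the vertices of $\partial S$ are frontier vertices, and are at distance at least $n-\rho$ from $o$.

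A maximal subset of $\partial S$ with mutual distances larger than $10L$ is a $10L$-net of $S$, and the balls of radius $5L$ around its points are disjoint. By Lemma \ref{lem:prod},
$$\P_{\xi_n}(\#\Lambda<\infty)\leq\sum_{\Sigma:\ d(o,\Sigma)\geq n-\rho}\delta^{\#\Sigma},$$
where $\Sigma$ ranges over $10L$-nets of domains. Without the restriction on $d(o,\Sigma)$, the sum is at most $\sum_{m\geq1}e^{(CL-L^2)m}$ by Proposition \ref{prop:count}, which is finite for large $\rho$. The right-hand side thus tends to $0$ as $n\to\infty$. We conclude that $\lambda_c(G)\leq1-p_{2\rho}$.
\end{proof}

\section{Spread-out lattices}\label{sec:spread}

On $\Z^d_R$ the same two steps, sending the infection and letting it grow back, can be carried out with elementary functions.

\begin{proof}[Proof of Theorem \ref{thm:spread}]
Fix $\lambda_0\in(0,1)$ and let $\lambda\geq\lambda_0$. Partition $\Z^d$ into cubes $Q_j$, $j\in\Z^d$, of side $\lfloor R/2\rfloor$ and volume $m$, with $o\in Q_0$. Two distinct vertices in the same cube, or in cubes sharing a face, are neighbors. All neighbors of $Q_j$ lie in the union $\widehat Q_j$ of the $7^d$ cubes $Q_i$ with $\|i-j\|_\infty\leq3$.

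Let $a_j$, $b_j$ and $\widehat a_j$ be the cardinalities of $A\cap Q_j$, $B\cap Q_j$ and $A\cap\widehat Q_j$. Put $\gamma=\lambda_0/(30\cdot7^d)$. For $\|i-j\|_1=1$, define
$$\Phi_{ij}=e^{\gamma b_i-a_j}\one_{\{a_j\leq m/2\}},\qquad\Phi_j=e^{2b_j-a_j}\one_{\{\widehat a_j<\gamma m\}}.$$
Both are at most $e^2$ in every state $\xi_n$, and remain zero once they vanish.

When $\Phi_{ij}>0$, each infected vertex of $Q_i$ recovers at rate at most $7^dm$ and infects $Q_j$ at rate at least $\lambda_0m/2$. Its contribution to $\cL\Phi_{ij}/\Phi_{ij}$ is at most $2\gamma7^dm-\lambda_0m/4\leq0$. When $\Phi_j>0$, each infected vertex of $Q_j$ recovers at rate at most $\gamma m$, and its contribution to $\cL\Phi_j/\Phi_j$ is at most $7\gamma m-\lambda_0m/4\leq0$. No other transition increases these functions. Hence, for $0<t\leq m$:
\begin{enumerate}
\item[(i)] the property ``$a_i\geq t$ and $a_j<\gamma t/2$'' is $e^{2-\gamma t/2}$-unlikely in $Q_i\cup Q_j$;
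\item[(ii)] the property ``$a_j\geq t$ and $\widehat a_j<\gamma m$'' is $e^{2-t}$-unlikely in $\widehat Q_j$.
\end{enumerate}

Call $j$ good if $\widehat a_j\geq\gamma m$, and a frontier index if it is good and has a nearest neighbor $j'$ which is not. In that case, $a_i\geq\gamma m/7^d$ for some $i$ with $\|i-j\|_\infty\leq3$. Apply (i) along a shortest path from $i$ to $j'$, which has at most $3d+1$ steps, and then (ii) at $j'$. This shows that being a frontier index is $Ce^{-cm}$-unlikely in the union of the cubes with index at sup-distance at most $4$ from $j$. Here $c,C>0$ depend only on $d$ and $\lambda_0$.

Start from $\xi_n$ with $n$ large and suppose that $\Lambda$ is finite. Fill the holes of the nearest-neighbor component of good indices containing $0$. Since $d\geq2$, the inner boundary of the resulting set is connected for sup-norm adjacency \cite{Tim13}. It surrounds $0$ and consists of frontier indices. There are at most $C^k$ such boundaries of cardinality $k$, and each contains at least $k/9^d$ indices whose regions are disjoint. By Lemma \ref{lem:prod}, for large $R$ the extinction probability is at most
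$$\sum_{k\geq1}C^k\big(Ce^{-cm}\big)^{k/9^d}<1.$$
Thus $\lambda_c(\Z^d_R)\leq\lambda_0$ for all large $R$.
\end{proof}

Proposition \ref{prop:U} holds on the nearest-neighbor lattice as well, but our proof of Lemma \ref{lem:send} breaks down there. A chain of $k$ trials at scale $r$ costs a factor $p_r^k$, whereas a region of diameter $kr$ in $\Z^d$ has room for only polynomially many separated chains in $k$. It is natural to conjecture that $\lambda_c(G)<1$ for every transitive graph of superlinear growth.

\section{Proof of the counting estimate}\label{sec:count}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Take $\Delta$ to be the degree of $G$, and give a path of length $k$ the weight $\Delta^{-k}$. By transience, the closed paths based at $o$ have finite total weight. For each $\ell$-net $\Sigma$ of cardinality $m$, fix a corresponding domain $S$. Say that a closed path based at $o$, with range $\cR$, \emph{represents} $\Sigma$ if $\Sigma\subset\cR\subset N_\ell(S)$. It suffices to prove that the paths representing a given $\Sigma$ have total weight at least $e^{-C\ell m}$, and that a given path represents at most $e^{C\ell m}$ nets of cardinality $m$. The first step adapts the argument of \cite{EST24}.

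\medskip
\noindent\emph{Step 1: the weight of the paths representing $\Sigma$.}
Give each $u\in\partial S$ a label in $\Sigma\cap D(u,\ell)$, the points of $\Sigma$ being their own labels. Fix a geodesic from $u$ to its label, called a connector. An excursion is a path in $S$ of positive length which meets $\partial S$ exactly at its two endpoints. For distinct $z,z'\in\Sigma$, let $c(z,z')$ be the total weight of the excursions from label $z$ to label $z'$, divided by $\beta(\ell)$. Then $c$ is symmetric and $\sum_{z'}c(z,z')\leq1$. We claim that, for a constant $c_0\in(0,1]$ depending only on $G$,
\begin{equation}\label{eq:cut}
\sum_{z\in I,\ z'\in\Sigma\setminus I}c(z,z')\geq\zeta:=c_0/\beta(\ell)\qquad\text{whenever }\emptyset\neq I\subsetneq\Sigma.
\end{equation}

Let $h:S\to[0,1]$ be harmonic on $S\setminus\partial S$, equal to $0$ on the boundary vertices with label in $I$, and equal to $1$ on the other boundary vertices. By summation by parts, its energy $\sum(h(x)-h(y))^2$, summed over the edges of $S$, is $\Delta\beta(\ell)$ times the left-hand side of \eqref{eq:cut}. Since $S$ is connected, either $h$ changes by at least $1/3$ across some edge, or $h(x)\in[1/3,2/3]$ for some $x$. In the first case, the energy is at least $1/9$. In the second case, extend $\min(h,1-h)$ by $0$ outside $S$. This function vanishes on $\partial S$, so its energy in $G$ is at most the energy of $h$. It is finitely supported and at least $1/3$ at $x$, so its energy is at least one ninth of the effective conductance from $x$ to infinity. That conductance is positive and does not depend on $x$. This proves \eqref{eq:cut}.

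For a multigraph $M$ on $\Sigma$, let $c(M)$ be the product of $c$ over its edges. By \eqref{eq:cut}, the edges joining distinct components of a spanning forest with $j\geq2$ components have total $c$-value at least $j\zeta/2$. Building spanning trees $T$ one edge at a time, each in $(m-1)!$ orders, we get
$$\sum_Tc(T)\geq\frac1{(m-1)!}\prod_{j=2}^m\frac{j\zeta}2\geq(\zeta/2)^m.$$
Given two spanning trees $T$ and $T'$, there is a set of edges $J\subset T'$ whose degrees have the same parities as those of $T$. The multigraph $M=T+J$ is connected, has even degrees and has at most $2m$ edges. Given $M$, there are at most $4^m$ choices for $(T,J)$. The sum of $c(T'\setminus J)$ over $T'\supset J$ is at most $\prod_{\{z,z'\}}(1+c(z,z'))\leq e^m$. The multigraphs $M$ so obtained thus satisfy
$$\sum_Mc(M)\geq(\zeta/2)^{2m}(4e)^{-m}\geq e^{-C\ell m}.$$

The paths from $o$ stopped at their first visit to $\partial S$ have total weight $1$. Hence, for some $z_1\in\Sigma$, those ending with label $z_1$ have total weight at least $1/m$. For each $M$, fix an Euler tour from $z_1$; distinct multigraphs have distinct tours. Replace each step $z\to z'$ of the tour by an arbitrary excursion with these labels, preceded and followed by its connectors. Add at the beginning a stopped path from $o$ with label $z_1$ and its connector, and add at the end the reversal of another such path with its connector. The resulting closed path represents $\Sigma$.

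At most $4m+2$ connectors are used, and each has weight at least $\Delta^{-\ell}$. The list of their lengths determines the decomposition of the closed path, since the initial piece and the excursions end at their next visit to $\partial S$. A closed path is therefore obtained at most $(\ell+2)^{4m+2}$ times. The paths representing $\Sigma$ thus have total weight at least $e^{-C\ell m}$, with a larger $C$.

\medskip
\noindent\emph{Step 2: recovering $\Sigma$ from the range.}
Fix $\cR$ and an ordering of $V$, and let $F=N_\ell(\cR)$. Call the components of $V\setminus F$ \emph{cavities}. The \emph{rim} of a cavity is the set of its vertices adjacent to $F$. All of this is determined by $\cR$.

Suppose that the path represents $\Sigma$, and let $O=V\setminus S$. Then $\partial S\subset F\subset N_{2\ell}(S)$. By the first inclusion, each cavity lies either in $S$ or in $O$. By the second,
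\begin{equation}\label{eq:rim}
Y:=O\cap N_1(F)\subset N_{2\ell+1}(\partial S)\subset N_{4\ell}(\Sigma).
\end{equation}

We build a list $\Sigma'$ of points of $\Sigma$. Infinite cavities lie in $O$, so the first vertex belonging to the rim of one of them is within distance $4\ell$ of a point of $\Sigma$. This point starts the list. We then process the listed points in order. While processing $z$, we repeat the following operations for as long as one of them is possible, and then move to the next point.
\begin{enumerate}
\item[(i)] Append a point of $\Sigma\setminus\Sigma'$ lying in $D(z,9\ell)$.
\item[(ii)] Choose a vertex of $D(z,4\ell)$ in a cavity which lies in $O$ and whose rim is not contained in $N_{4\ell}(\Sigma')$. Take the first vertex of this rim outside $N_{4\ell}(\Sigma')$, and append a point of $\Sigma$ within distance $4\ell$ of it. Such a point exists by \eqref{eq:rim}, and it is new.
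\end{enumerate}
There are at most $2m$ steps, counting the moves to the next point. Given $\cR$ and the previous steps, each has at most $1+\beta(9\ell)+\beta(4\ell)^2$ possible outcomes. So at most $e^{C\ell m}$ final lists are possible, and it remains to check that the final list $\Sigma'$ is all of $\Sigma$.

Suppose not. By (i), $d(\Sigma',\Sigma\setminus\Sigma')>9\ell$. Since $O$ is connected, it contains a path from a neighbor of $\Sigma'$ to a neighbor of $\Sigma\setminus\Sigma'$. Both ends are in $Y$, and only the first is in $N_{4\ell}(\Sigma')$. Let $y$ be the last vertex of this path in $Y\cap N_{4\ell}(\Sigma')$, and let $y'$ be the next vertex of the path in $Y$. By \eqref{eq:rim}, $y'\in N_{4\ell}(\Sigma\setminus\Sigma')$, so $y$ and $y'$ are not adjacent. The vertices between them are outside $N_1(F)$. Consequently $y$ and $y'$ belong to the rim of the same cavity, which lies in $O$. This cavity meets $N_{4\ell}(\Sigma')$, so by (ii) its whole rim is contained in $N_{4\ell}(\Sigma')$. This contradicts the choice of $y$, and the proof is complete.
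\end{proof}

\end{document}
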